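\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{iBGP and Constrained Connectivity via a Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinitz and Wilfong proved that the smallest correct iBGP overlay on $n$ routers can be approximated within $\tilde{O}(\sqrt{n})$, whether size means number of edges or maximum degree, and that the same holds for Constrained Connectivity on $K_n$. Their proof rounds a linear program to handle small safe sets, and uses two further random constructions to handle large ones. We give a simpler proof, in which one deterministic greedy rule handles all safe sets and both objectives. It uses no linear programming and no probability. The only inequalities it needs are AM--GM for two numbers and $1+t \le \exp(t)$. With a different potential function, the same argument improves the ratio to $O(\sqrt{n})$.
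\end{abstract}

\section{Introduction}

Routers in an Autonomous System use the iBGP protocol to share the routes that they learn from outside. They do this over an overlay network, which should be sparse but should still let every router find its nearest exit. The main theorem of Dinitz and Wilfong~\cite{DW} is that the sparsest such overlay can be approximated within a factor of $\tilde{O}(\sqrt{n})$. This paper gives a short, self-contained proof of that theorem.

\subsection{iBGP}

We work in the model of~\cite{DW}. There is a set $V$ of $n \ge 2$ routers and a metric $d$ on $V$ with no ties. A nonempty set $X \subseteq V$ of \emph{egress routers} hold one route each, and we name each route by its egress router. Routes spread over a \emph{signaling graph} $H$, which may be any graph on $V$. Every router repeatedly selects the nearest egress among its own route (if it has one) and the routes currently selected by its neighbors. When the process ends, each selected route has reached its holder from the egress along a path of routers that all select it.

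The graph $H$ is \emph{correct} if, whatever $X$ is, every router ends up selecting the member of $X$ nearest to it. The problem {\sc iBGP-Sum} asks for a correct graph with as few edges as possible, and {\sc iBGP-Degree} asks for one whose maximum degree is as small as possible.

\subsection{Constrained Connectivity}

An instance of \emph{Constrained Connectivity on $K_n$} specifies, for each ordered pair $(x,y)$ of distinct vertices, a \emph{safe set} $S(x,y) \subseteq V$ containing $x$ and $y$. A \emph{safe path} for the pair is an $x$--$y$ path with all its vertices in $S(x,y)$. A graph on $V$ is \emph{safely connected} if it contains a safe path for every pair. Over such graphs, {\sc Constrained Connectivity-Sum} minimizes the number of edges and {\sc Constrained Connectivity-Degree} minimizes the maximum degree. The safe sets are arbitrary; in particular, they need not be symmetric.

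\subsection{Summary of Main Results}

In Section~\ref{sec:main} we reprove the approximation theorem of Dinitz and Wilfong~\cite[Theorem~3.4]{DW}, with a deterministic algorithm in place of their randomized one.

\vspace{.1in}
{\bf Theorem~\ref{thm:main}.} Both Constrained Connectivity problems on $K_n$ have a deterministic polynomial-time $O(\sqrt{n}\log n)$-approximation.
\vspace{.1in}

The proof rests on one observation. Suppose that a pair has no safe path yet, and that its safe set currently has $k$ components. Then at least one edge of the optimal solution merges two of these components, and so do at least $\binom{k}{2}$ edges of $K_n$. A single weighted sum of these two counts guarantees progress for every $k$, so we never need to separate small safe sets from large ones.

In Section~\ref{sec:nolog}, which is not needed for Theorem~\ref{thm:main}, we remove the logarithm.

\vspace{.1in}
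{\bf Theorem~\ref{thm:nolog} and Corollary~\ref{cor:ibgp}.} Both Constrained Connectivity problems on $K_n$, and hence {\sc iBGP-Sum} and {\sc iBGP-Degree}, have a deterministic polynomial-time $O(\sqrt{n})$-approximation.

\subsection{Related Work}

Vutukuru et al.~\cite{VVKB} constructed correct iBGP overlays, but without an approximation guarantee. Dinitz and Wilfong~\cite{DW} introduced safe sets and gave the only earlier proof of the $\tilde{O}(\sqrt{n})$ bound that we know of. (They also proved hardness results and integrality gaps, which we do not revisit.) Following work on directed spanners~\cite{BGJRW,DK,BBMRY}, they split the pairs into two classes. For safe sets of size at most $\sqrt{n}$ they solve a flow LP, round it randomly, and take a union bound over cuts. For larger safe sets they sample stars in the sum version, and appeal to the connectivity threshold of $G_{n,p}$ in the degree version. Chernoff bounds then control the degrees. Our proof uses none of these steps, although the weights in Lemma~\ref{lem:weights} are modeled on their sampling probabilities.

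Both ingredients of our algorithm are known. Greedy merging of components was used by Chockler et al.~\cite{CMTV} and Angluin, Aspnes, and Reyzin~\cite{AAR}, and for maximum degree by Onus and Richa~\cite{OR}, to build graphs in which each of several given sets induces a connected subgraph. In that problem the optimal solution supplies $k-1$ merging edges for a set with $k$ components, which leads to logarithmic ratios. Here it may supply only one. Exponential prices, and the method of analyzing a greedy rule against a fractional solution that is never computed, are standard in packing and covering; we follow Young~\cite{Y95,Y01}. Our contribution is the count in Lemma~\ref{lem:weights}, which makes these tools apply to safe paths, and the potential function of Section~\ref{sec:nolog}. No result from these papers is assumed below.

\section{Preliminaries}

\subsection{Relationship between iBGP and Constrained Connectivity}

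The following reduction and its proof are from~\cite[Theorem~2.1]{DW}. We need it only to transfer our bounds to iBGP, and include it for completeness. For distinct routers $x,y$, let $X_{xy} = \{y\} \cup \{z : d(x,z) > d(x,y)\}$, and let $S(x,y)$ be the set of routers whose nearest member of $X_{xy}$ is $y$. This set contains $x$ and $y$.

\begin{theorem}[Dinitz and Wilfong] \label{thm:reduction}
With these safe sets, the correct signaling graphs are exactly the safely connected graphs.
\end{theorem}
\begin{proof}
Let $H$ be correct, and run the protocol with $X = X_{xy}$. The routers that end up selecting $y$ are exactly those in $S(x,y)$, so the path along which $y$ reaches $x$ is safe.

Conversely, let $H$ be safely connected. Fix $X$ and a router $x$, and let $y$ be the member of $X$ nearest to $x$. An egress router always selects itself, so assume $x \ne y$. Then $y \in X \subseteq X_{xy}$, so every router in $S(x,y)$ prefers $y$ to the rest of $X$. By induction along a safe path, starting from $y$, each router on the path eventually selects $y$ and keeps it. In particular $x$ does.
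\end{proof}

\subsection{A Common Form for the Two Objectives}

Let $E$ be the edge set of $K_n$, and identify graphs on $V$ with subsets of $E$. Both objectives can be written as
\[
\cost(H) = \max_{A \in \mathcal{A}} |H \cap A|
\]
for a family $\mathcal{A}$ of at most $n$ sets that cover $E$. In the sum version $\mathcal{A} = \{E\}$. In the degree version $\mathcal{A}$ has one set for each vertex, consisting of the edges at that vertex. Let $\OPT$ be the least cost of a safely connected graph. Such a graph is connected, so $\OPT \ge n-1$ in the sum version and $\OPT \ge 1$ in the degree version. In both cases,
\begin{equation} \label{eq:size}
|A| \le n \cdot \OPT \qquad \text{for all } A \in \mathcal{A}.
\end{equation}

\section{Algorithms for iBGP and Constrained Connectivity on $K_n$}

\subsection{$\tilde{O}(\sqrt{n})$-approximation} \label{sec:main}

Given a graph $H$, call a pair $(x,y)$ \emph{open} if it has no safe path in $H$. For an open pair, let $k_{xy} \ge 2$ be the number of components of the subgraph of $H$ induced on $S(x,y)$. An edge of $E$ \emph{helps} the pair if it joins two different components of this subgraph. The \emph{gain} and the \emph{price} of an edge $e$ are
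\[
g(e) = \text{the number of open pairs that $e$ helps}, \qquad
p(e) = \sum_{A \in \mathcal{A} :\, e \in A} 2^{|H \cap A|}.
\]

\begin{quote}
{\bf Algorithm.} Start with $H = \emptyset$. While some pair is open, add to $H$ an edge that maximizes $g(e)/p(e)$.
\end{quote}

In the sum version all prices are equal, so the algorithm just takes the edge that helps the most pairs. In the degree version the price of $\{u,v\}$ is $2^{\deg_H(u)} + 2^{\deg_H(v)}$.

For the analysis, fix an optimal solution $F$. Give every edge of $E$ weight $1/\sqrt{n}$, and give every edge of $F$ an additional weight $\sqrt{n}$. Call the resulting weights $w(e)$, and let $B = 2\sqrt{n} \cdot \OPT$.

\begin{lemma} \label{lem:weights}
Every $A \in \mathcal{A}$ has total weight at most $B$. For every $H$ and every open pair with $k$ components, the edges that help the pair have total weight at least
\[
\sqrt{n} + \frac{k^2}{4\sqrt{n}} \;\ge\; k.
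\]
\end{lemma}
\begin{proof}
The weight of $A$ is $\sqrt{n}\,|F \cap A| + |A|/\sqrt{n}$, which is at most $B$ by~\eqref{eq:size}.

Now let $(x,y)$ be open. Its safe path in $F$ stays in $S(x,y)$ and must leave the component of $x$, so some edge of $F$ helps the pair. Any two of the $k$ components are joined by an edge of $K_n$, so at least $\binom{k}{2} \ge k^2/4$ edges of $E$ help it. This gives the bound on the left, which is at least $k$ by AM--GM.
\end{proof}

\begin{theorem} \label{thm:main}
The algorithm runs in polynomial time and is an $O(\sqrt{n}\log n)$-approximation for each of the two Constrained Connectivity problems on $K_n$.
\end{theorem}
\begin{proof}
We measure the remaining work and the cost so far by
\[
\Phi = \sum_{(x,y) \text{ open}} k_{xy}
\qquad \text{and} \qquad
\Psi = \sum_{A \in \mathcal{A}} 2^{|H \cap A|}.
\]
Adding a new edge $e$ raises $\Psi$ by $p(e)$. It lowers $\Phi$ by at least $g(e)$, since the term of each helped pair drops by one or disappears, and no term grows or appears. We claim that $\Psi\Phi^B$ never increases.

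Consider any iteration. Summing the bounds of Lemma~\ref{lem:weights} over the open pairs, and over the sets $A$ with multipliers $2^{|H \cap A|}$, gives
\begin{equation} \label{eq:average}
\sum_{e \in E} w(e)\,g(e) \ge \Phi
\qquad \text{and} \qquad
\sum_{e \in E} w(e)\,p(e) \le B\Psi.
\end{equation}
Hence the chosen edge $e$ satisfies $g(e)/p(e) \ge \Phi/(B\Psi) > 0$. In particular $e$ is new, since edges of $H$ help no pair. Adding it multiplies $\Psi\Phi^B$ by at most
\[
\left(1 + \frac{p(e)}{\Psi}\right)\left(1 - \frac{g(e)}{\Phi}\right)^{B}
\le \exp\left(\frac{p(e)}{\Psi} - \frac{B\,g(e)}{\Phi}\right) \le 1,
\]
which proves the claim.

Each iteration takes polynomial time and adds a new edge, so the algorithm reaches a safely connected graph within $\binom{n}{2}$ iterations. Initially $\Psi \le n$ and $\Phi \le n^3$. Just before the last edge is added we still have $\Phi \ge 1$, so at that moment
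\[
2^{\cost(H)} \le \Psi \le \Psi\Phi^B \le n^{1+3B}.
\]
The output therefore costs at most $1 + (1+3B)\log_2 n = O(\sqrt{n}\log n) \cdot \OPT$.
\end{proof}

This completes the proof of the theorem of Dinitz and Wilfong.

\subsection{$O(\sqrt{n})$-approximation} \label{sec:nolog}

The AM--GM step in Lemma~\ref{lem:weights} is wasteful unless $k$ is of order $\sqrt{n}$. To avoid this loss, we charge an open pair with $k$ components
\[
\varphi(k) = \prod_{j=1}^{k}\left(1 + \frac{4n}{j^2}\right)
\]
instead of $k$. The function $\varphi$ is increasing and at least $1$. Since $\varphi(k-1) = \varphi(k) \cdot k^2/(k^2+4n)$, it satisfies
\begin{equation} \label{eq:phi}
\left(\sqrt{n} + \frac{k^2}{4\sqrt{n}}\right)\bigl(\varphi(k) - \varphi(k-1)\bigr) = \sqrt{n}\,\varphi(k).
\end{equation}
Also, since $\ln(1+4n/t^2)$ is positive and decreasing for $t>0$, integration by parts gives
\begin{equation} \label{eq:growth}
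\ln \varphi(k) \le \int_0^\infty \ln\left(1 + \frac{4n}{t^2}\right)dt
= \int_0^\infty \frac{8n}{t^2+4n}\,dt = 2\pi\sqrt{n}.
\end{equation}

\begin{theorem} \label{thm:nolog}
Both Constrained Connectivity problems on $K_n$ have a deterministic polynomial-time $O(\sqrt{n})$-approximation.
\end{theorem}
\begin{proof}
Run the same algorithm, but let $g(e)$ be the sum of $\varphi(k_{xy}) - \varphi(k_{xy}-1)$ over the open pairs $(x,y)$ that $e$ helps. This takes polynomial time, because $(n!)^2\varphi(k)$ is an integer with $O(n \log n)$ bits for each $k \le n$.

Let $\Phi = \sum_{(x,y) \text{ open}} \varphi(k_{xy})$. As before, adding $e$ lowers $\Phi$ by at least $g(e)$, and $\Phi \ge 1$ while some pair is open. By Lemma~\ref{lem:weights} and~\eqref{eq:phi}, the first inequality in~\eqref{eq:average} improves to $\sum_e w(e)\,g(e) \ge \sqrt{n}\,\Phi$. The chosen edge thus satisfies $g(e)/p(e) \ge \Phi/(B'\Psi)$ with $B' = B/\sqrt{n} = 2\,\OPT$, and the calculation in Theorem~\ref{thm:main} shows that $\Psi\Phi^{B'}$ never increases. Initially $\Psi \le n$, and $\Phi \le n^2\exp(2\pi\sqrt{n})$ by~\eqref{eq:growth}. Looking again at the moment before the last edge is added, we find that the output costs at most
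\[
1 + \log_2 n + 2\,\OPT\left(2\log_2 n + \frac{2\pi\sqrt{n}}{\ln 2}\right) = O(\sqrt{n}) \cdot \OPT. \qedhere
\]
\end{proof}

The safe sets of Theorem~\ref{thm:reduction} can be computed from $d$ in polynomial time, so both of our guarantees carry over to iBGP.

\begin{corollary} \label{cor:ibgp}
{\sc iBGP-Sum} and {\sc iBGP-Degree} have a deterministic polynomial-time $O(\sqrt{n})$-approximation.
\end{corollary}

\begin{thebibliography}{10}

\bibitem{AAR}
D.~Angluin, J.~Aspnes, and L.~Reyzin.
Network construction with subgraph connectivity constraints.
\emph{J. Comb. Optim.}, 29(2):418--432, 2015.

\bibitem{BBMRY}
P.~Berman, A.~Bhattacharyya, K.~Makarychev, S.~Raskhodnikova, and G.~Yaroslavtsev.
Improved approximation for the directed spanner problem.
In \emph{Proc. ICALP}, 2011.

\bibitem{BGJRW}
A.~Bhattacharyya, E.~Grigorescu, K.~Jung, S.~Raskhodnikova, and D.~P. Woodruff.
Transitive-closure spanners.
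In \emph{Proc. SODA}, 2009.

\bibitem{CMTV}
G.~Chockler, R.~Melamed, Y.~Tock, and R.~Vitenberg.
Constructing scalable overlays for pub-sub with many topics.
In \emph{Proc. PODC}, 2007.

\bibitem{DK}
M.~Dinitz and R.~Krauthgamer.
Directed spanners via flow-based linear programs.
In \emph{Proc. STOC}, 2011.

\bibitem{DW}
M.~Dinitz and G.~Wilfong.
iBGP and Constrained Connectivity.
arXiv:1107.2299, 2011.

\bibitem{OR}
M.~Onus and A.~W. Richa.
Minimum maximum-degree publish-subscribe overlay network design.
\emph{IEEE/ACM Trans. Netw.}, 19(5):1331--1343, 2011.

\bibitem{VVKB}
M.~Vutukuru, P.~Valiant, S.~Kopparty, and H.~Balakrishnan.
How to construct a correct and scalable iBGP configuration.
In \emph{Proc. INFOCOM}, 2006.

\bibitem{Y95}
N.~E. Young.
Randomized rounding without solving the linear program.
In \emph{Proc. SODA}, 1995. arXiv:cs/0205036.

\bibitem{Y01}
N.~E. Young.
Sequential and parallel algorithms for mixed packing and covering.
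In \emph{Proc. FOCS}, 2001. arXiv:cs/0205039.

\end{thebibliography}

\end{document}
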